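\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title{\bf Cohomological Hasse principle with $\ell$-adic coefficients for varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

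\begin{document}
\maketitle

\begin{abstract}
The cohomological Hasse principle for function fields over number fields, and Kato's conjecture for smooth projective varieties over number fields, are proved with coefficients in $\Ql$ and (with the usual restriction at $\ell=2$) in $\Zl$. The theorems of Jannsen and Kerz--Saito for torsion coefficients leave a uniquely divisible obstruction. It is built from Tate--Shafarevich groups, whose vanishing in the pure case belongs to the Bloch--Kato conjectures. We show unconditionally that the obstruction dies at the generic point. More generally, for every smooth projective variety $X$ of dimension $d$ and $d/2+1<n\le d+1$, the group $\Sha^2(K,H^d(\ol X,\Ql(n)))$ is supported on a divisor. As an application, the $\ell$-adic Kato homology is computed in terms of Berkovich spaces. It is also shown that for an irreducible representation $V$ of negative weight, all of $\Sha^2(K,V(1))$ arises from any single non-zero class of $H^1(K,V)$ by cup product with $K^\times\otimes\Ql$.
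\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a number field. The exact sequence of Brauer, Hasse and Noether
\[0\longrightarrow \Br(K)\longrightarrow\bigoplus_v\Br(K_v)\longrightarrow\Q/\Z\longrightarrow0\]
is the zero-dimensional case of a conjecture of K.~Kato \cite{Kat86}. To a variety $X$ of dimension $d$ over $K$ and torsion coefficients $\Lambda$ he attached a complex $C(X,\Lambda)$,
\[\bigoplus_{x\in X_0}H^2(\kappa(x),\Lambda(1))\longleftarrow\cdots\longleftarrow\bigoplus_{x\in X_d}H^{d+2}(\kappa(x),\Lambda(d+1)),\]
in which the set $X_a$ of points of dimension $a$ contributes in degree $a$. Its homology is written $\KH_a(X,\Lambda)$. From now on $\ell$ is a prime, $v$ runs through the finite places of $K$, $K_v$ is the henselization, and an index $v$ denotes base change to $K_v$. A bar denotes base change to an algebraic closure of $K$. The following is known (\cite{Jan16}, \cite{KS12}).

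\begin{Thm}[U.~Jannsen, M.~Kerz, S.~Saito]\label{known}
Assume that $\ell$ is odd or $K$ is totally imaginary, and let $\Lambda=\Z/\ell^r$ or $\Ql/\Zl$. Let $X$ be smooth, projective and geometrically connected of dimension $d$ over $K$, with function field $F$.
\begin{enumerate}
\item The map $H^{d+2}(F,\Lambda(d+1))\to\bigoplus_vH^{d+2}(F_v,\Lambda(d+1))$ is injective.
\item One has $\KH_a(X,\Lambda)\cong\bigoplus_v\KH_a(X_v,\Lambda)$ for $a>0$, and an exact sequence
\[0\to\KH_0(X,\Lambda)\to\bigoplus_v\KH_0(X_v,\Lambda)\to\Lambda\to0.\]
\end{enumerate}
\end{Thm}

For invertible finite coefficients the analogous statements hold over finite fields and over the integers of local fields \cite{KS12}, and over the integers of higher local fields by the work of P.~Forr\'e \cite{For16}.

This paper treats $\ell$-adic coefficients. The groups which occur in the $\ell$-adic coniveau spectral sequence of an arithmetic scheme are
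\[H^i(F,\Zl(n)):=\varinjlim_{\mathcal U}H^i(\mathcal U,\Zl(n)),\qquad H^i(F_v,\Zl(n)):=\varinjlim_{U}H^i(U_v,\Zl(n)).\]
Here $\mathcal U$ runs through the models of $F$ of finite type over $\Z[1/\ell]$, and $U$ through those over $K$. The direct limit does not commute with the inverse limit over the coefficients. For this reason Theorem \ref{known} shows only that the kernel of the localization map is a $\Ql$-vector space. That space is
\[\varinjlim_U\ \Sha^2\bigl(K,H^d(\ol U,\Ql(d+1))\bigr),\]
where $\Sha^i$ denotes the group of everywhere locally trivial classes.

Groups of this kind are the subject of well-known open problems. The conjectures of Bloch and Kato \cite{BK90} (see also Jannsen \cite{Jan89}) predict that
\[\Sha^2\bigl(K,H^i(\ol X,\Ql(n))\bigr)=0\qquad\text{for }n>i/2+1.\tag{V}\]
For a point this is a theorem of Soul\'e \cite{Sou79}. The proofs known to us in higher dimension use Euler systems or automorphic forms and apply to special varieties. Nevertheless, the direct limit can be controlled in complete generality.

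\begin{Thm}[$\ell$-adic cohomological Hasse principle]\label{intro-hasse}
Let $F$ be a finitely generated field of transcendence degree $d$ over $K$, and let $\ell$ be any prime. For $\Lambda=\Zl$ and $\Lambda=\Ql$ the map
\[H^{d+2}(F,\Lambda(d+1))\longrightarrow\bigoplus_vH^{d+2}(F_v,\Lambda(d+1))\]
is injective.
\end{Thm}

\begin{Thm}[Kato's conjecture with $\ell$-adic coefficients]\label{intro-kato}
Assertion 2 of Theorem \ref{known} holds for $\Lambda=\Ql$ and every $\ell$. It holds for $\Lambda=\Zl$ if $\ell$ is odd or $K$ is totally imaginary. For $a>0$ one has
\[\KH_a(X,\Ql)\cong\bigoplus_vH_a(X_v^{\mathrm{an}},\Ql),\]
where $X_v^{\mathrm{an}}$ is the Berkovich space of $X$ at $v$. This space is finite-dimensional.
\end{Thm}

The method is not confined to Kato's twist $n=d+1$. It proves (V) at the generic point for the middle cohomology in the whole range $n\le d+1$.

\begin{Thm}[Generic vanishing]\label{intro-generic}
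Let $X$ be smooth and projective of pure dimension $d$ over $K$. There is a dense open $U\subseteq X$ such that the restriction map
\[\Sha^2\bigl(K,H^d(\ol X,\Ql(n))\bigr)\longrightarrow H^2\bigl(K,H^d(\ol U,\Ql(n))\bigr)\]
is zero for all $n$ with $d/2+1<n\le d+1$.
\end{Thm}

The idea of the proof is as follows. By duality one has to study locally trivial classes in $H^1$ of representations of positive weight. For such a representation the local conditions at the good places are empty, because no Frobenius element has the eigenvalue $1$. So the Chebotarev argument which works for torsion coefficients gives nothing. However, when a sufficiently general hypersurface is removed, every constituent of $H^d_c$ of weight $w\ge1$ becomes tied, by a non-split extension, to vanishing cohomology of weight $w-1$ (Theorem \ref{descent}). After at most $d$ such steps one reaches, after twisting, an orthogonal representation of weight $0$. On it a positive proportion of the Frobenius elements does have the eigenvalue $1$. Now the local conditions are no longer empty, and they force the original class to vanish.

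Several ingredients are classical. The non-splitting in a Lefschetz pencil is due to Griffiths \cite{Gri69} and Katz \cite{SGA7}. The cohomology of the complement of a general hypersurface is used as in the basic lemma of Beilinson and Nori \cite{Nor02}. The specialization of $\ell$-adic monodromy is due to Serre \cite{Ser89} and Terasoma \cite{Ter85}. The treatment of locally trivial classes by Chebotarev's theorem and Lie algebras goes back to Serre \cite{Ser64}, and the passage from function fields to Kato complexes follows Jannsen \cite{Jan16}. The contribution of this paper is to combine them so that the weight is lowered to zero, where the local conditions become effective.

The same argument has a purely Galois-theoretic application. It is an analogue, for arbitrary representations, of Tate's description of $H^2(K,\Zl(2))$ by symbols \cite{Tat76}.

\begin{Thm}\label{intro-cup}
Let $V$ be an irreducible $\ell$-adic representation of $G_K$ which is pure of negative weight, and let $0\ne\xi\in H^1(K,V)$. Then every element of $\Sha^2(K,V(1))$ is of the form $\xi\cup a$ with $a\in K^\times\otimes\Ql$.
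\end{Thm}

This reduces (V) for $V(1)$, and the weak Leopoldt conjecture for $V$, to the vanishing of the products of one class with the elements of a multiplicative group (Corollary \ref{criterion}).

We stress what is not achieved. Conjecture (V) itself is not proved here in any new case, and neither is the weak Leopoldt conjecture or the finite generation of motivic cohomology. The twists $n>d+1$ are not covered by Theorem \ref{intro-generic}.

\section{Geometry of hypersurface complements}

\begin{Def}
\begin{enumerate}
\item A \emph{representation} is a finite-dimensional continuous $\Ql$-representation of the absolute Galois group $G_K$ which is unramified almost everywhere.
\item A \emph{Frobenius element} is an element of a decomposition group lifting the geometric Frobenius. A finite set of places, depending on the finitely many representations and classes under consideration, is always tacitly excluded. By Chebotarev's theorem the Frobenius elements are dense in $G_K$.
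\item A representation is \emph{pure of weight $w$} if the eigenvalues of all Frobenius elements are Weil numbers of weight $w$. Thus $\Ql(1)$ has weight $-2$.
\item A representation $M$ is \emph{weighted} if it has a finite increasing filtration $W_\bullet M$ by subrepresentations such that $\gr^W_wM$ is pure of weight $w$.
\end{enumerate}
The space $W_wM$ is the part of $M$ on which a given Frobenius element has eigenvalues of weight $\le w$. So the filtration is unique, subquotients of weighted representations are weighted, and $W_w$ is an exact functor.
\end{Def}

\begin{Def}\label{pair}
A \emph{pair} $(X,D)$ consists of a smooth projective variety $X$ of pure dimension $d$ over $K$ and a strict normal crossing divisor $D$. Let $D^{[w]}$ be the disjoint union of the $(d-w)$-fold intersections of components of $D$, so that $D^{[d]}=X$. The connected components of $D^{[w]}$ are the \emph{strata of dimension $w$}. The pair is \emph{split} if all strata of positive dimension are geometrically connected.

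For a smooth quasi-projective $U$ of pure dimension $d$ we put
\[M(U):=H^d_c(\ol U,\Ql).\]
\end{Def}

\begin{Rem}\label{weights}
By Hironaka's theorem $U=X\sm D$ for a pair $(X,D)$. The extension by zero of $\Ql$ from $U$ to $X$ is resolved by the constant sheaves on $D^{[d]},D^{[d-1]},\dots,D^{[0]}$. This gives a spectral sequence
\[E_1^{a,b}=H^b(\ol D^{[d-a]},\Ql)\Longrightarrow H_c^{a+b}(\ol U,\Ql).\]
By \cite{Del74} all $H^i_c(\ol U,\Ql)$ are therefore weighted. The weights of $M(U)$ lie in $[0,d]$, and $G_K$ acts on $W_0M(U)$ through a finite group.
\end{Rem}

Let $Y\subseteq\PP^N$ be smooth, projective and connected of dimension $w\ge1$ over $\ol K$. Let $T$ be a dense open subset of the space of hypersurfaces of degree $m$, all of whose members $H_t$ are transversal to $Y$. Put $Y_t=Y\cap H_t$ and $\Van(Y)=H^{w-1}(Y_t)/H^{w-1}(Y)$, with coefficients $\Ql$. There is an exact sequence of $\pi_1(T)$-modules
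\begin{equation}\label{van-seq}
0\to\Van(Y)\to H^w_c(Y\sm Y_t)\to\ker\bigl(H^w(Y)\to H^w(Y_t)\bigr)\to0 .
\end{equation}
We recall the following facts from the theory of Lefschetz pencils (\cite{SGA7} XVII and XVIII, \cite{Del74} \S\S4--5, \cite{Del80} \S4).

\begin{Prp}\label{lefschetz}
Let $m$ be sufficiently large.
\begin{enumerate}
\item $\Van(Y)$ is a non-zero irreducible $\pi_1(T)$-module with non-trivial action.
\item $\Van(Y)$ is isomorphic to the orthogonal complement of $H^{w-1}(Y)$ in $H^{w-1}(Y_t)$, and the cup product is non-degenerate on it.
\item At a singular member $Y_s$ of a general pencil the vanishing cycle $\delta$ is non-zero. One has $H^w(Y_s)\cong H^w(Y_t)$ and $H^{w-1}(Y_s)\cong\delta^\perp\subset H^{w-1}(Y_t)$. The local monodromy is $x\mapsto x\pm\langle x,\delta\rangle\delta$, which is a reflection if $w$ is odd.
\end{enumerate}
\end{Prp}

The size of $m$ serves only to ensure $\Van(Y)\ne0$. This holds for large $m$ because $|\chi(Y_t)|$ is asymptotic to $m^w\deg Y$. The next lemma is a form of the result of Griffiths and Katz mentioned in the introduction.

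\begin{Lem}\label{noinv}
For $m$ as in Proposition \ref{lefschetz}, the module $H^w_c(Y\sm Y_t)$ has no non-zero $\pi_1(T)$-invariants.
\end{Lem}

\begin{proof}
It suffices to treat the monodromy of a general pencil. Let $B$ be its base locus, and let $g:Z\to\PP^1$ be the family of complements $Y\sm Y_t$. Put $\mathcal E=R^wg_!\Ql$. All fibres of $g$ are smooth and affine of dimension $w$, so $R^ig_!\Ql=0$ for $i<w$. Moreover $Z$ is an affine line bundle over $Y\sm B$. Hence
\[H^0(\PP^1,\mathcal E)=H^w_c(Z)\cong H^{w-2}_c(Y\sm B).\]
Now $Y\sm B$ is the union of two smooth affine open subsets, with affine intersection. By the Mayer--Vietoris sequence $H^i_c(Y\sm B)=0$ for $i<w-1$. Thus $H^0(\PP^1,\mathcal E)=0$.

It remains to show that at each singular member $s$ the stalk $\mathcal E_s$ maps isomorphically onto the invariants of the local monodromy in $\mathcal E_t$. Compare \eqref{van-seq} with the same sequence for $Y_s$. By Proposition \ref{lefschetz}(3) the right-hand terms are equal, and the left-hand term for $Y_s$ maps isomorphically onto $\delta^\perp\subset\Van(Y)$. So $\mathcal E_s\to\mathcal E_t$ is injective, and any local invariant differs from an element of $\mathcal E_s$ by a local invariant of $\Van(Y)$. By the formula for the local monodromy the latter lies in $\delta^\perp\subseteq\mathcal E_s$.
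\end{proof}

\begin{Thm}[Lowering the weight]\label{descent}
Let $(X,D)$ be a split pair of dimension $d\ge1$ over $K$ and $U=X\sm D$. There is a hypersurface section $H$ of $X$, defined over $K$, such that $(X,D\cup H)$ is a split pair and the following holds.

Let $N\subseteq M(U\sm H)$ be a subrepresentation whose image in $M(U)$ has a composition factor of weight $w\ge1$. Then there are a non-zero representation $P$, pure of weight $w-1$, and a morphism
\[\pi:W_{w-1}M(U\sm H)\longrightarrow P\qquad\text{with}\qquad\pi(W_{w-1}N)=P.\]
If $w-1=2j$ is even, then $P(j)$ has a non-degenerate $G_K$-invariant symmetric form, and some element of $G_K$ acts on it as a reflection.
\end{Thm}

\begin{proof}
Embed $X$ into a projective space over $K$. Choose $m$ so large that Proposition \ref{lefschetz} applies to every stratum of positive dimension. Let $T$ be the open set of hypersurfaces of degree $m$ which are transversal to all strata. For $t\in T(K)$ the pair $(X,D\cup H_t)$ is split, since hypersurface sections of connected smooth projective varieties of dimension $\ge2$ are connected.

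Restricting the resolution in Remark \ref{weights} to $X\sm H_t$ gives a spectral sequence
\[E_1^{a,b}=H^b_c(\ol D^{[d-a]}\sm\ol H_t)\Longrightarrow H^{a+b}_c(\ol U\sm\ol H_t).\]
By smooth and proper base change it is the stalk of a spectral sequence of lisse sheaves on $T$. The variety $D^{[d-a]}\sm H_t$ is smooth and affine of dimension $d-a$, so $E_1^{a,b}=0$ for $a+b<d$. No differential therefore arrives in total degree $d$. We obtain an increasing filtration $\Phi_\bullet$ on $M:=M(U\sm H_t)$ with injections
\begin{equation}\label{filtration}
\Phi_w/\Phi_{w-1}\hookrightarrow\bigoplus_{\dim Y=w}H^w_c(\ol Y\sm\ol H_t),
\end{equation}
where $Y$ runs through the strata.

Form the direct sum of $M$, $M(U)$ and all the groups $H^*(\ol Y)$, $H^*(\ol Y_t)$ and $H^*_c(\ol Y\sm\ol H_t)$. The image of $\pi_1(T)$ acting on this sum is a compact $\ell$-adic Lie group, and $T$ is open in a projective space. By the $\ell$-adic form of Hilbert's irreducibility theorem (\cite{Ser89} \S10.6) there is a $t\in T(K)$ for which $G_K$ has the same image as $\pi_1(T)$. Put $H=X\cap H_t$. The geometric monodromy group $\Gamma$, the image of $\pi_1(\ol T)$, is now a subgroup of the image of $G_K$. It acts trivially on $M(U)$ and on the $H^*(\ol Y)$.

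By \eqref{van-seq} and \eqref{filtration}, the composition factors of $\Phi_w/\Phi_{w-1}$ are of two kinds. Either they have weight $w$ and trivial $\Gamma$-action. Or they are of the form $\Van(\ol Y)$, with weight $w-1$ and non-trivial $\Gamma$-action. In particular $M/\Phi_w$ has weights $\ge w$, so that
\[W_{w-1}M\subseteq\Phi_w .\]

By assumption $N$ has a composition factor of weight $w$ with trivial $\Gamma$-action. It can occur only in $(N\cap\Phi_w)/(N\cap\Phi_{w-1})$. Hence there is a stratum $Y$ of dimension $w$ for which the image $N_Y$ of $N\cap\Phi_w$ under
\[p_Y:\Phi_w\longrightarrow H^w_c(\ol Y\sm\ol H)\]
is non-zero. By Lemma \ref{noinv}, $\Gamma$ acts non-trivially on $N_Y$. So $N_Y$ does not inject into $H^w(\ol Y)$. It therefore meets $P:=\Van(\ol Y)$, and it contains $P$ because $P$ is irreducible.

Since $P=W_{w-1}H^w_c(\ol Y\sm\ol H)$, the map $p_Y$ restricts to a map $\pi:W_{w-1}M\to P$. By the exactness of $W_{w-1}$,
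\[\pi(W_{w-1}N)=p_Y\bigl(W_{w-1}(N\cap\Phi_w)\bigr)=W_{w-1}N_Y=P.\]

Finally let $w-1=2j$. The cup product gives the form on $P(j)$, by Proposition \ref{lefschetz}(2). By Proposition \ref{lefschetz}(3) some element of $\Gamma$ acts on $P$ as a reflection. It acts trivially on $\Ql(-1)\subseteq H^2(\ol X)$, so it is a reflection on $P(j)$ as well.
\end{proof}

\section{Cohomological Hasse principle}

\begin{Def}
For a representation $V$ put $H^i(K,V):=\varinjlim_SH^i(G_S,V)$. Here $S$ runs through the finite sets of places containing the archimedean, $\ell$-adic and ramified ones, and $G_S$ is the Galois group of the maximal extension unramified outside $S$. Put
\[\Sha^i(K,V):=\ker\Bigl(H^i(K,V)\to\prod_vH^i(K_v,V)\Bigr).\]
The group $H^1(K,V)$ classifies the extensions of $\Ql$ by $V$ in the category of representations, and $H^1(K,\Ql(1))=K^\times\otimes\Ql$. Restriction to a finite extension of $K$ is injective.
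\end{Def}

\begin{Rem}[Poitou--Tate duality]\label{PT}
There is a perfect pairing of finite-dimensional spaces, functorial in $V$,
\[\Sha^2(K,V)\times\Sha^1(K,V^*(1))\longrightarrow\Ql .\]
Furthermore $H^2(K_v,V)\cong V(-1)_{G_{K_v}}$, and there is an exact sequence
\begin{equation}\label{PTseq}
0\to\Sha^2(K,V)\to H^2(K,V)\to\bigoplus_vH^2(K_v,V)\to V(-1)_{G_K}\to0 .
\end{equation}
For fixed $S$ these statements follow from \cite{Mil06} I.2.3 and I.4.10 by an inverse limit of finite groups; see also \cite{Nek06} Ch.~5. Archimedean places do not contribute with $\Ql$-coefficients. For $S\subseteq S'$ the inflation $\Sha^2_S\to\Sha^2_{S'}$ is dual to the inclusion $\Sha^1_{S'}\subseteq\Sha^1_S$, and one passes to the limit over $S$.
\end{Rem}

\begin{Prp}\label{group}
Let $M$ be a weighted representation and $\gamma\in\Sha^1(K,M)$. There are a subrepresentation $N\subseteq M$ and a dense open subset $\Omega\subseteq G_K$ such that:
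\begin{enumerate}
\item[(a)] $N\subseteq(\sigma-1)M$ for all $\sigma\in\Omega$;
\item[(b)] the image of $\gamma$ in $H^1(K,M/(N+W_0M))$ is zero.
\end{enumerate}
\end{Prp}

\begin{proof}
Let $0\to M\to E\to\Ql\to0$ be the extension with class $\gamma$, and let $e\in E$ be a lift of $1$. For $x\in M$ let $\tau_x\in\GL(E)$ be the identity on $M$ and send $e$ to $e+x$. Let $\mathbf G\subseteq\GL(E)$ be the Zariski closure of the image of $G_K$. Put
\[N:=\{x\in M\mid\tau_x\in\mathbf G\}.\]
This is an algebraic subgroup of a vector group in characteristic $0$, hence a subspace. It is $G_K$-stable because $\sigma\tau_x\sigma^{-1}=\tau_{\sigma x}$.

(a) For $\sigma\in\mathbf G$ put $f(\sigma)=\dim E^\sigma-\dim M^\sigma\in\{0,1\}$. Then
\[f(\sigma)=1\iff(\sigma-1)e\in(\sigma-1)M.\]
Let $\Omega'\subseteq\mathbf G$ be the set of points at which both $\dim E^\sigma$ and $\dim M^\sigma$ take their minimum on the connected component. It is Zariski open and dense, and $f$ is constant on its intersection with each component. Since $\gamma$ is locally trivial, $f=1$ on Frobenius elements. These are Zariski dense, so $f=1$ on all of $\Omega'$.

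Let $\Omega$ be the preimage of $\Omega'$ in $G_K$. It is open. It is also dense, because the Zariski closure of the image of a coset of an open subgroup is a union of components of $\mathbf G$.

Fix $\sigma\in\Omega$. The $x\in N$ with $\tau_x\sigma\in\Omega'$ form a Zariski open subset of $N$ containing $0$, so they span $N$. For such an $x$ the elements $\sigma$ and $\tau_x\sigma$ agree on $M$, and $f=1$ at both. Therefore
\[x=(\tau_x\sigma-1)e-(\sigma-1)e\in(\sigma-1)M.\]

(b) Put $M'=M/(N+W_0M)$ and $E'=E/(N+W_0M)$. An element of $G_K$ which acts trivially on $M$ acts on $E$ as $\tau_x$ with $x\in N$, hence trivially on $E'$. So $E'$ is a continuous representation of the compact $\ell$-adic Lie group which is the image of $G_K$ in $\GL(M)$. Let $\mathfrak g$ be the Lie algebra of this group, and let $\phi$ be a Frobenius element.

Since $\mathfrak g\subseteq\mathrm{End}(M)$ preserves $W_\bullet M$, the eigenvalues of $\mathrm{Ad}(\phi)$ on $\mathfrak g$ have weights $\le0$. The weights of $M'$ are $>0$. So there is a unique $\phi$-invariant lift $e'\in E'$ of $1$, and the $\phi$-equivariant map
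\[\mathfrak g\longrightarrow M',\qquad A\longmapsto Ae',\]
is zero. Thus $e'$ is fixed by an open subgroup of $G_K$. The extension $E'$ splits over a finite extension of $K$, and hence over $K$.
\end{proof}

\begin{Thm}\label{main}
Let $U$ be a smooth quasi-projective variety of pure dimension $d$ over $K$. There is a dense open $U'\subseteq U$ with the following properties.
\begin{enumerate}
\item For every $j\ge0$ the map
\[\Sha^1\bigl(K,M(U')(j)\bigr)\longrightarrow H^1\bigl(K,\,M(U)(j)/W_0(M(U)(j))\bigr)\]
is zero.
\item The map $\Sha^1(K,M(U'))\to\Sha^1(K,M(U))$ is zero.
\end{enumerate}
\end{Thm}

\begin{proof}
Both properties persist when $U'$ is shrunk. A dense open subset defined over a finite extension of $K$ contains one defined over $K$, and restriction in cohomology is injective. So we may enlarge $K$ and assume $U=X\sm D$ for a split pair $(X,D)$. Applying Theorem \ref{descent} $d$ times, we get open subsets
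\[U=U_0\supset U_1\supset\dots\supset U_d=:U'.\]

1.) Put $M_i=M(U_i)(j)$, and let $\gamma\in\Sha^1(K,M_d)$. Let $N\subseteq M_d$ and $\Omega$ be as in Proposition \ref{group}, and let $N_i$ be the image of $N$ in $M_i$. By part (b) it suffices to show $N_0\subseteq W_0M_0$. By part (a),
\begin{equation}\label{coinv}
N_i\subseteq(\sigma-1)M_i\qquad\text{for all $i$ and all }\sigma\in\Omega.
\end{equation}

Suppose that $N_0$ has a composition factor of weight $k\ge1$. Then $k\le d$. If $N_i$ has a composition factor of weight $k-i\ge1$, then Theorem \ref{descent} applies to $N_{i+1}(-j)$ with $w=k-i+2j\ge1$. It shows that $N_{i+1}$ has a composition factor of weight $k-i-1$. The last of these steps has $w-1=2j$. It provides a morphism
\[\pi:W_0M_k\longrightarrow Q\qquad\text{with}\qquad\pi(W_0N_k)=Q,\]
where $Q=P(j)$ is an orthogonal representation of some dimension $r\ge1$ whose determinant takes both values $\pm1$.

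The elements of $G_K$ with determinant $(-1)^{r+1}$ on $Q$ form a non-empty open set. Its intersection with $\Omega$ therefore contains a Frobenius element $\sigma$. As $\sigma$ is orthogonal, we have on $Q$
\[\det(\sigma-1)=\det(\sigma)\det(1-\sigma^{-1})=\det(\sigma)\det(1-\sigma)=-\det(\sigma-1).\]
So $\sigma-1$ is not surjective on $Q$.

On the other hand $\sigma-1$ is injective on $M_k/W_0M_k$, which has positive weights. Hence \eqref{coinv} gives $W_0N_k\subseteq(\sigma-1)W_0M_k$. Applying $\pi$ we find $Q=(\sigma-1)Q$, a contradiction.

2.) Take $j=0$. By 1.) the image of $\gamma$ in $H^1(K,M_0)$ comes from a class $\gamma'\in H^1(K,W_0M_0)$. For almost all $v$ we have $H^0(K_v,M_0/W_0M_0)=0$, so $\gamma'$ is trivial at almost all $v$. By Remark \ref{weights} the action on $W_0M_0$ becomes trivial over a finite extension. There $\gamma'$ is a continuous homomorphism which vanishes on the Frobenius elements. Hence $\gamma'=0$.
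\end{proof}

Poincar\'e duality gives
\begin{equation}\label{PD}
H^d(\ol U,\Ql(n))^*(1)\cong M(U)(d+1-n),
\end{equation}
and restriction from $U$ to $U'$ is dual to $M(U')\to M(U)$.

\begin{proof}[Proof of Theorem \ref{intro-generic}]
Put $j=d+1-n$, so that $0\le j<d/2$. Then $M(X)(j)$ is pure of weight $d-2j>0$, and its $W_0$ is zero. Apply Theorem \ref{main}(1) to $X$, and dualize by \eqref{PD} and Remark \ref{PT}.
\end{proof}

The next statement contains Theorem \ref{intro-hasse}.

\begin{Thm}[$\ell$-adic cohomological Hasse principle]\label{hasse}
Let $F$ be finitely generated of transcendence degree $d$ over $K$, and put $B(F)=\varinjlim_UH^d(\ol U,\Ql(d))$. Then the sequence
\[0\to H^{d+2}(F,\Ql(d+1))\to\bigoplus_vH^{d+2}(F_v,\Ql(d+1))\to B(F)_{G_K}\to0\]
is exact. The groups $H^{d+2}(F,\Zl(d+1))$ and $H^{d+2}(F_v,\Zl(d+1))$ are torsion-free.
\end{Thm}

\begin{proof}
Let $U$ be a smooth affine model of $F$ and $V_U=H^d(\ol U,\Ql(d+1))$. Spread $U$ out to $\mathcal U_S\to\Spec\mathcal O_{K,S}$. For large $S$ the higher direct images of $\Ql$ are lisse, and they vanish in degrees $>d$. The cohomology of $G_S$ and of $G_{K_v}$ with $\Ql$-coefficients vanishes in degrees $>2$. So the Leray spectral sequence gives
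\begin{equation}\label{leray}
\begin{aligned}
\varinjlim_SH^{d+2}(\mathcal U_S,\Ql(d+1))&=H^2(K,V_U),\\
H^{d+2}(U_v,\Ql(d+1))&=H^2(K_v,V_U).
\end{aligned}
\end{equation}
Take the direct limit over $U$ of the sequences \eqref{PTseq} for $V_U$. By \eqref{PD} and Remark \ref{PT}, Theorem \ref{main}(2) says that $\varinjlim_U\Sha^2(K,V_U)=0$. This proves the exactness.

The $\ell$-torsion of $H^{d+2}(F,\Zl(d+1))$ is the cokernel of
\[H^{d+1}(F,\Zl(d+1))\longrightarrow H^{d+1}(F,\Z/\ell(d+1)).\]
By the norm residue theorem \cite{Voe11} the target is generated by symbols, and symbols lift to $\Zl$-coefficients. So the cokernel is zero. The same argument applies to $F_v$, which is a finite product of fields.
\end{proof}

\section{Kato homology and unramified cohomology}

\begin{Def}
For a variety $Z$ over $K$ put $H_i(\ol Z)=H^i_c(\ol Z,\Ql)^*$. Filtering a variety $X$ by its closed subsets gives the niveau spectral sequence of \cite{BO74},
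\begin{equation}\label{niveau}
E^1_{a,b}=\bigoplus_{x\in X_a}\ \varinjlim_{U}H_{a+b}(\ol U)\Longrightarrow H_{a+b}(\ol X),
\end{equation}
where $U$ runs through the smooth affine dense open subsets of the closure of $x$. We have $H_{a+b}(\ol U)=H^{a-b}(\ol U,\Ql(a))$, so $E^1_{a,b}=0$ for $b<0$. The bottom row is a complex $B_\bullet$ with $B_a=\bigoplus_{x\in X_a}B(\kappa(x))$. The \emph{$\ell$-adic Kato complexes} are
\[C(X,\Ql):=H^2(K,B_\bullet(1)),\qquad C(X_v,\Ql):=H^2(K_v,B_\bullet(1)),\]
where $H^2$ is taken inside the direct limits. By \eqref{leray} their terms are the ones displayed in the introduction.

If $\ell$ is odd or $K$ is totally imaginary, the groups $G_S$ have $\ell$-cohomological dimension at most $2$. The same construction then applies to Borel--Moore homology with coefficients $\Zl$ or $\Ql/\Zl$. In the latter case it gives Kato's complexes, up to the signs of the differentials (\cite{JSS14}, \cite{Jan16}).
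\end{Def}

\begin{Thm}[Kato's conjecture with $\ell$-adic coefficients]\label{kato}
Let $X$ be smooth, projective and geometrically connected over $K$. Let $\Lambda=\Ql$, or let $\Lambda=\Zl$ and assume that $\ell$ is odd or $K$ is totally imaginary. Then
\[\KH_a(X,\Lambda)\cong\bigoplus_v\KH_a(X_v,\Lambda)\qquad\text{for }a>0,\]
and the sequence $0\to\KH_0(X,\Lambda)\to\bigoplus_v\KH_0(X_v,\Lambda)\to\Lambda\to0$ is exact.
\end{Thm}

\begin{proof}
First let $\Lambda=\Ql$. Theorem \ref{hasse}, applied to all residue fields of $X$, gives an exact sequence of complexes
\[0\to C(X,\Ql)\to\bigoplus_vC(X_v,\Ql)\to(B_\bullet)_{G_K}\to0.\]
We have to show that the degree map $(B_\bullet)_{G_K}\to\Ql$ is a quasi-isomorphism.

The terms of \eqref{niveau} are direct limits of weighted representations, so the exact functor $\gr^W_0$ can be applied to the spectral sequence. For smooth $U$ the weights of $H^i(\ol U,\Ql)$ are $\le2i$. Hence $E^1_{a,b}$ has weights $\le-2b$, and only the bottom row survives. The abutment $H_i(\ol X)$ is pure of weight $-i$. So $\gr^W_0B_\bullet$ is a resolution of $H_0(\ol X)=\Ql$.

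Since $W_{-1}B_a$ has no coinvariants, $(B_\bullet)_{G_K}=(\gr^W_0B_\bullet)_{G_K}$. By Remark \ref{weights} the terms of $\gr^W_0B_\bullet$ are direct limits of representations with finite image, and on these the functor of coinvariants is exact. This proves the claim for $\Ql$.

Now let $\Lambda=\Zl$. The sequence
\[0\to C(X,\Zl)\to C(X,\Ql)\to C(X,\Ql/\Zl)\to0\]
is exact. On the left this is the torsion-freeness in Theorem \ref{hasse}. On the right it holds because $H^{a+3}(\kappa(x),\Zl(a+1))=0$ for $x\in X_a$, by the Leray spectral sequence. The same is true for every $X_v$. The assertion of the theorem is that the total complex of
\[C(X,\Lambda)\longrightarrow\bigoplus_vC(X_v,\Lambda)\longrightarrow\Lambda\]
is acyclic. We have just proved this for $\Ql$, and it holds for $\Ql/\Zl$ by Theorem \ref{known}. So it holds for $\Zl$.
\end{proof}

\begin{Cor}\label{berkovich}
For $X$ as above and $a>0$, the group
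\[\KH_a(X,\Ql)\cong\bigoplus_vH_a(X_v^{\mathrm{an}},\Ql)\]
is finite-dimensional. In particular, if $d=\dim X\ge1$, the unramified cohomology $H^{d+2}_{\mathrm{nr}}(X,\Ql(d+1))=\KH_d(X,\Ql)$ has dimension $\sum_vb_d(X_v^{\mathrm{an}})$.
\end{Cor}

\begin{proof}
By a theorem of Berkovich \cite{Ber00}, for every variety $Z$ over $K$, every finite place $v$ and every $\ell$, the natural map
\[H^i_c(Z_v^{\mathrm{an}},\Ql)\longrightarrow H^i_c(\ol Z,\Ql)^{G_{K_v}}\]
is an isomorphism. Here the source is the cohomology of the underlying topological space.

Consider the niveau spectral sequence of the homology theory $Z\mapsto H^i_c(Z_v^{\mathrm{an}},\Ql)^*$. Its first page is thus obtained from that of \eqref{niveau} by taking $G_{K_v}$-coinvariants. The rows $b>0$ vanish, because the Berkovich space of a variety of dimension $a$ has topological dimension $a$. The row $b=0$ is $C(X_v,\Ql)$ by local duality. So
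\[\KH_a(X_v,\Ql)\cong H_a(X_v^{\mathrm{an}},\Ql)\cong H_a(\ol X)_{G_{K_v}}.\]
For $a>0$ the last group vanishes at almost all $v$, by purity. Now apply Theorem \ref{kato}.
\end{proof}

This completes the proof of Theorem \ref{intro-kato}.

\section{Cup products and the vanishing conjecture}

In Section 2 the extension down to weight zero was supplied by geometry. Any extension will do.

\begin{Thm}\label{cup}
Let $V$ be pure of negative weight. Let $\xi\in H^1(K,V)$ have non-zero image in $H^1(K,V')$ for every irreducible quotient $V'$ of $V$. Then
\[\Sha^2(K,V(1))\subseteq\xi\cup(K^\times\otimes\Ql).\]
\end{Thm}

\begin{proof}
Let $0\to V\to E\to\Ql\to0$ be the extension with class $\xi$. Then $M=E^*$ is weighted, with $W_0M=\Ql$ and $M/W_0M=V^*$. Let $\gamma\in\Sha^1(K,M)$, and let $N$ and $\Omega$ be as in Proposition \ref{group}.

For a Frobenius element $\sigma\in\Omega$ we have
\[N\cap W_0M\subseteq(\sigma-1)M\cap W_0M=(\sigma-1)W_0M=0.\]
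Suppose $N\ne0$. An irreducible subrepresentation of $N$ then maps isomorphically onto an irreducible subrepresentation of $V^*$, and $M$ splits over the latter. Dually, $\xi$ vanishes in an irreducible quotient of $V$, contrary to the assumption. So $N=0$.

By Proposition \ref{group}(b) the map $\Sha^1(K,M)\to\Sha^1(K,V^*)$ is therefore zero. By duality so is $\Sha^2(K,V(1))\to\Sha^2(K,E(1))$. The theorem now follows from the exact sequence
\[K^\times\otimes\Ql=H^1(K,\Ql(1))\xrightarrow{\ \xi\cup\ }H^2(K,V(1))\longrightarrow H^2(K,E(1)).\qedhere\]
\end{proof}

Theorem \ref{intro-cup} is the irreducible case. By Tate's Euler characteristic formula a class $\xi\ne0$ exists, for instance, whenever $K$ has a complex place.

Let $K_m$ be the layers of the cyclotomic $\Zl$-extension of $K$, and let $T\subset V$ be a stable lattice. Recall that the \emph{weak Leopoldt conjecture} for $V$ asserts that $\varprojlim_mH^2(G_{K_m,S},T(1))$ is a torsion module over the Iwasawa algebra (\cite{PR95}, Appendix B). This does not depend on the Tate twist or on $S$.

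\begin{Cor}\label{criterion}
Let $V$ be irreducible and pure of negative weight, and let $0\ne\xi\in H^1(K,V)$.
\begin{enumerate}
\item $\Sha^2(K,V(1))=0$ if and only if every locally trivial product $\xi\cup a$ with $a\in K^\times\otimes\Ql$ vanishes.
\item If $\xi\cup a=0$ for all $m$ and all $a\in K_m^\times$, then the weak Leopoldt conjecture holds for $V$.
\end{enumerate}
\end{Cor}

\begin{proof}
1.) is immediate from Theorem \ref{cup}.

2.) The restriction of $V$ to $K_m$ is semisimple. So there is a unique smallest $G_{K_m}$-subrepresentation $V'$ such that $\xi$ vanishes in $H^1(K_m,V/V')$. By uniqueness $V'$ is $G_K$-stable, and it is non-zero. Hence $V'=V$. Theorem \ref{cup} thus applies over $K_m$ and gives $\Sha^2(K_m,V(1))=0$.

Choose $S$ so large that no Frobenius element outside $S$ has an eigenvalue of weight $0$ on $V$. Then $V^*$ has no non-zero unramified local classes outside $S$. So $\Sha^1_S(K_m,V^*)=\Sha^1(K_m,V^*)=0$, and by duality $H^2(G_{K_m,S},V(1))$ injects into the sum of the local groups at the finite places above $S$. The number of these places is bounded independently of $m$, and each local group has dimension at most $\dim V$. Hence $\dim H^2(G_{K_m,S},V(1))$ is bounded.

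These spaces are the rational coinvariants of the finitely generated Iwasawa module in question. If that module had positive rank, their dimensions would be at least $\ell^m$.
\end{proof}

\begin{Rem}
Suppose that $V$ is an irreducible quotient of $H^i(\ol X,\Ql(n))$ with $i<2n$, and that $\xi\ne0$ is the Abel--Jacobi image of a homologically trivial motivic class $z\in H^{i+1}_M(X,\Q(n))$. Then $\xi\cup a$ is the realization of the product $z\cdot a$. So Theorem \ref{cup} shows that $\Sha^2(K,V(1))$ lies in the span of motivic classes, without any assumption of finite generation. Beilinson's conjecture that motivic $\mathrm{Ext}^2$-groups vanish over number fields predicts $z\cdot a=0$. By Corollary \ref{criterion} this prediction, for the single class $z$ and the fields $K_m$, implies both the vanishing of $\Sha^2(K,V(1))$ and the weak Leopoldt conjecture for $V$. The prediction itself is not proved here.
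\end{Rem}

\end{document}
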